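\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\BF}{\textnormal{\textsc{Bf}}}
\newcommand{\NF}{\textnormal{\textsc{Nf}}}
\newcommand{\HA}{\textnormal{\textsc{Ha}}}
\newcommand{\HM}{\textnormal{\textsc{Hm}}}
\newcommand{\RHM}{\textnormal{\textsc{Rhm}}}
\newcommand{\GBF}{\textnormal{\textsc{Gbf}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rate}{\sqrt{n}\log^{3/4}n}

\title{A Short Proof of All-Around Near-Optimality \\ for Online Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamali and L\'opez-Ortiz proved that an online bin packing algorithm can have competitive ratio at most $373/228<1.636$ and, on $n$ uniformly random items, the same expected waste $\Theta(\rate)$ as Best Fit. We give a one-page proof of this theorem. A simple test decides whether the next item goes to Best Fit or to an arbitrary online algorithm $A$. The combination keeps the competitive ratio of $A$, and its expected cost is within an additive constant of that of Best Fit. Nothing about the inner workings of $A$ is used, so the ratio $1.636$ improves to $1.57829$ with no further work. Independently, we give a short direct proof for the two original algorithms, Harmonic Match and Refined Harmonic Match, in which a single exchange argument replaces the chain of comparison lemmas.
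\end{abstract}

\section{Introduction}

In online bin packing, items with sizes in $(0,1]$ arrive one at a time, and each must be placed at once into a bin of capacity $1$. The \emph{cost} $A(\sigma)$ of an algorithm $A$ on a sequence $\sigma$ is the number of bins it uses, and $\OPT(\sigma)$ is the least possible number. An item is \emph{large} if it exceeds $1/2$ and \emph{small} otherwise. Next Fit (\NF) fills one bin at a time and abandons it when an item does not fit. Best Fit (\BF) chooses the fullest bin with enough room, and opens a bin only if there is none. Harmonic ($\HA_K$) runs \NF{} separately on $(0,1/K]$ and on each interval $(1/(j+1),1/j]$ with $1\le j<K$.

For the average case, the input consists of $n$ independent uniform items. The \emph{waste} is the cost minus the total size, so the expected waste is $\E[A(\sigma)]-n/2$. Since $\OPT$ is at least the total size, expected waste $o(n)$ implies that the \emph{average ratio} $\lim \E[A(\sigma)]/\E[\OPT(\sigma)]$ is $1$. Best Fit has expected waste $\Theta(\rate)$ \cite{Shor86,LS89}.

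For the worst case, the (asymptotic) \emph{competitive ratio} of $A$ is the infimum of all $c$ such that $A(\sigma)\le c\,\OPT(\sigma)+O(1)$ for every $\sigma$. It is $1.7$ for Best Fit \cite{JDUGG74}. Lee and Lee \cite{LL85} showed that the ratio of $\HA_K$ tends to $T_\infty=\sum_{i\ge1}1/(t_i-1)\approx1.691$, where $t_1=2$ and $t_{i+1}=t_i(t_i-1)+1$, and that their Refined Harmonic algorithm has ratio at most $373/228$. Later algorithms include Harmonic++ with ratio at most $1.58889$ \cite{Seiden02} and Advanced Harmonic with ratio at most $1.57829$ \cite{AH18}. A recent preprint reports $1.57822$ after retuning the latter \cite{Martin26}. No online algorithm has ratio below $1.54$ \cite{Vliet92}.

Harmonic and Refined Harmonic have linear expected waste. Kamali and L\'opez-Ortiz \cite{KL14} showed that this price is avoidable. Their Harmonic Match (\HM) and Refined Harmonic Match (\RHM) keep the respective worst-case bounds and match the waste of Best Fit; see Table~\ref{tab:results}. Their proof builds a matching rule into each algorithm and redoes the worst-case analysis. It then reaches the up-right matching problem through comparison and monotonicity lemmas for three auxiliary algorithms. We know of no later simplification.

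\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Average ratio & Expected waste & Competitive ratio\\
\hline\hline
Best Fit & $1$ & $\Theta(\rate)$ & $1.7$\\
Harmonic & $>1$ & $\Theta(n)$ & $\to T_\infty$\\
Refined Harmonic & $>1$ & $\Theta(n)$ & $\le 373/228$\\
\hline
Harmonic Match \cite{KL14} & $1$ & $\Theta(\rate)$ & $\to T_\infty$\\
Refined Harmonic Match \cite{KL14} & $1$ & $\Theta(\rate)$ & $\le 373/228$\\
\hline
\textbf{Guarded Best Fit} & $\mathbf{1}$ & $\mathbf{\Theta(\rate)}$ & $\mathbf{\le 1.57829}$\\
\hline
\end{tabular}
\caption{The last three rows are proved in this paper. The bold row is new.}
\label{tab:results}
\end{table}

\subsection*{Contribution}

The main theorem of \cite{KL14} is that competitive ratio $373/228$ and expected waste $\Theta(\rate)$ can be achieved together. We give two independent proofs, neither of which uses a lemma of \cite{KL14}.

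Section~\ref{sec:guard} contains the shorter one. It rests on the observation that deleting two items of total size above $1$ always saves $\OPT$ a bin. Hence Best Fit can be trusted for as long as such pairs pay for its bins, and any other algorithm can take over when they do not. The proof has no weighting function, no case analysis and no matching argument. Besides Hoeffding's inequality, it quotes only the two classical bounds that are to be combined: the waste of Best Fit and the ratio of Refined Harmonic.

Section~\ref{sec:match} proves the theorem for the algorithms \HM{} and \RHM{} themselves. It derives the bound $373/228$ from scratch, and its probabilistic input is the up-right matching theorem, which \cite{KL14} also quotes. It includes the lower bound on the waste, for which \cite{KL14} gives no separate argument.

Several ingredients have precedents. Switching between online algorithms according to their costs so far is an established idea \cite{ABM93,MNS12}. For bin packing with predictions, Angelopoulos, Kamali and Shadkami \cite{AKS21} divide the input between two algorithms with separate bins, and obtain a bound that interpolates between the two guarantees. The swap in Lemma~\ref{lem:split} is of the kind used for dominance rules in exact bin packing \cite{MT90}. What appears to be new is its use as a test that loses nothing in either guarantee. In Section~\ref{sec:match}, the weights are those of \cite{LL85,KL14}, and Lemma~\ref{lem:exchange} adapts the standard proof that the greedy up-right matching is maximum \cite{KLM84,Shor86}.

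\section{Guarded Best Fit Algorithm}\label{sec:guard}

For a sequence $\tau$, let $n_j$ be the number of its items in $(\frac{j}{100},\frac{j+1}{100}]$, and put
\[
q(\tau)=\sum_{j=1}^{49}\min\{n_j,\,n_{100-j}\}.
\]
Then $\tau$ contains $q(\tau)$ disjoint pairs of items, each pair of total size greater than $1$.

Fix any deterministic online algorithm $A$. Guarded Best Fit ($\GBF_A$) runs \BF{} and $A$ on separate sets of bins. Let $\tau$ and $\rho$ be the items given so far to \BF{} and to $A$, respectively. Before looking at the next item, it tests whether
\begin{equation}\label{eq:test}
\BF(\tau)\le 1.54\,q(\tau)+\sqrt{A(\rho)}.
\end{equation}
If so, the item goes to \BF; otherwise it goes to $A$. The cost is $\BF(\tau)+A(\rho)$. The square root lets Best Fit resume after an unlucky start, and is negligible in the worst case.

\subsection{Worst-Case Analysis}

\begin{lemma}\label{lem:split}
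If $\sigma$ is divided into subsequences $\tau$ and $\rho$, then $\OPT(\sigma)\ge q(\tau)+\OPT(\rho)$.
\end{lemma}

\begin{proof}
In any packing, two items with $x+y>1$ lie in different bins. The other items in the bin of $y$ have total size at most $1-y<x$. Delete $x$ and $y$, and move those other items into the space left by $x$. This empties a bin. Starting from an optimal packing of $\sigma$, do this for each of the $q(\tau)$ pairs. All items of $\rho$ remain packed, in at most $\OPT(\sigma)-q(\tau)$ bins.
\end{proof}

\begin{theorem}\label{thm:gworst}
If $A$ has competitive ratio $c$, then $\GBF_A$ has competitive ratio at most $\max\{c,1.54\}$.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:test} grows only after a successful test, and then by at most $1$. The right side never decreases. So the left side never exceeds the right side by more than $1$. Fix $c'>\max\{c,1.54\}$. Since $\sqrt{a}\le\varepsilon a+1/\varepsilon$ for all $\varepsilon>0$, we have $A(\rho)+\sqrt{A(\rho)}\le c'\,\OPT(\rho)+O(1)$. By Lemma~\ref{lem:split},
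\begin{align*}
\GBF_A(\sigma)&\le 1.54\,q(\tau)+A(\rho)+\sqrt{A(\rho)}+1\\
&\le c'\bigl(q(\tau)+\OPT(\rho)\bigr)+O(1)\le c'\,\OPT(\sigma)+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{Average-Case Analysis}

Let $y_1,y_2,\ldots$ be independent uniform items, and let $\tau_m=(y_1,\ldots,y_m)$. Call $m$ \emph{bad} if $\BF(\tau_m)>1.54\,q(\tau_m)$. We use Hoeffding's inequality \cite{Hoeffding63}: a binomial variable with at most $m$ trials differs from its mean by more than $\varepsilon m$ with probability at most $2e^{-2\varepsilon^2m}$.

\begin{lemma}\label{lem:bad}
For some $\delta>0$, the probability that $m$ is bad is $O(e^{-\delta m})$.
\end{lemma}

\begin{proof}
If $y_{2i-1}+y_{2i}\le1$, then \BF{} opens at most one bin for these two items, because the second fits into a bin just opened for the first. These events are independent and have probability $1/2$. Hence $\BF(\tau_m)\le m-X$, where $X$ is binomial with mean $m/4-O(1)$. Each $n_j$ is binomial with mean $m/100$. So, except with probability $O(e^{-\delta m})$, we have $X\ge0.248m$ and $n_j\ge0.00998m$ for all $1\le j\le 99$. In that event,
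\[
\BF(\tau_m)\le0.752m<1.54\cdot49\cdot0.00998m\le1.54\,q(\tau_m).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gavg}
On $n$ independent uniform items, $\E[\GBF_A(\sigma)]=\E[\BF(\sigma)]+O(1)$.
\end{theorem}

\begin{proof}
Each item is routed before it is seen. We may therefore generate the input by taking the next unused $y_i$ when the test succeeds, and a fresh uniform item when it fails. Then $\tau$ is always some $\tau_m$. Let $T$ be the largest bad index, or $0$ if there is none. By Lemma~\ref{lem:bad}, $\E[T^2]\le\sum_m m^2\Pr[m\text{ is bad}]=O(1)$.

If the test fails when $\tau=\tau_m$, then $m$ is bad and $\sqrt{A(\rho)}<\BF(\tau_m)\le m\le T$. The integer $A(\rho)$ grows only after a failed test, and then by at most $1$. Thus $A(\rho)\le T^2$ at all times. If $A$ receives $r$ items in all, then $\tau=\tau_{n-r}$ at the end, and so
\[
\BF(\tau_n)-r\le\GBF_A(\sigma)\le\BF(\tau_n)+T^2.
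\]
The total size of $\rho$ is at most $A(\rho)\le T^2$. Its expectation is $\E[r]/2$, again because items are routed unseen. Hence $\E[r]=O(1)$, and taking expectations finishes the proof.
\end{proof}

Best Fit has expected waste $\Theta(\rate)$ \cite{Shor86,LS89}, so Theorems~\ref{thm:gworst} and~\ref{thm:gavg} give the main theorem.

\begin{corollary}\label{cor:main}
For every $A$, the algorithm $\GBF_A$ has average ratio $1$ and expected waste $\Theta(\rate)$. Its competitive ratio is at most $373/228$ if $A$ is Refined Harmonic \cite{LL85}, and at most $1.57829$ if $A$ is Advanced Harmonic \cite{AH18}.
\end{corollary}

\section{Harmonic Match and Refined Harmonic Match}\label{sec:match}

We now treat the algorithms of \cite{KL14}, without using Section~\ref{sec:guard}. Fix $K$. For $1\le i<K$, \emph{class $i$} is $(\frac1{i+2},\frac1{i+1}]\cup(\frac i{i+1},\frac{i+1}{i+2}]$, and class $K$ is $(0,\frac1{K+1}]\cup(\frac K{K+1},1]$. Up to endpoints, every class is symmetric about $1/2$. A large item is \emph{waiting} while it is alone in its bin. A \emph{companion} of a small item $x$ is a waiting item of the same class that fits with $x$.

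The algorithm $\HM_K$ opens a bin for each large item. A small item goes by Best Fit into a \emph{mature} bin, if one has room. Failing that, it joins its largest companion, and that bin becomes mature. Failing that too, it is packed by a copy of \NF{} reserved for its class. Bins abandoned by \NF{} become mature.

The algorithm \RHM{} is $\HM_{19}$ with different rules for class $1$, which is divided into the types
\[
a=(\tfrac13,\tfrac{37}{96}],\qquad b=(\tfrac{37}{96},\tfrac12],\qquad c=(\tfrac12,\tfrac{59}{96}],\qquad d=(\tfrac{59}{96},\tfrac23].
\]
Every $a$-item fits with every $c$-item. Some bins are coloured red or blue, and $R$ and $B$ denote their current numbers. The rules, from Algorithm~1 of \cite{KL14}, are as follows.
\begin{itemize}
\item A $d$-item opens a bin. A $c$-item joins, by Best Fit, a blue bin holding a lone $a$-item. If there is none, it opens a bin.
\item An $a$- or $b$-item that has a companion joins the largest one. If this is a $c$-item, the bin becomes blue.
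\item The $b$-items without a companion are packed by their own copy of \NF, two to a bin.
\item An $a$-item without a companion joins a red bin holding a lone $a$-item. If there is none, it opens a bin, which is red if $R<3B$ and blue otherwise.
\end{itemize}
A bin with two items of class $1$ becomes mature.

\subsection{Worst-Case Analysis}

\begin{theorem}\label{thm:hm}
For every $\sigma$, we have $\HM_K(\sigma)\le\HA_{K+1}(\sigma)$. The competitive ratio of $\HM_K$ tends to $T_\infty$ as $K\to\infty$.
\end{theorem}

\begin{proof}
Both algorithms open one bin per large item. The other bins of $\HM_K$ are opened by \NF{} running on subsequences of the lists of small items that $\HA_{K+1}$ gives to \NF. Next Fit cuts a list into the fewest possible consecutive blocks of size at most $1$, so it needs no more bins on a subsequence (see also \cite{Murgolo88}). This proves the inequality, and the upper bound on the limit follows from \cite{LL85}.

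For the lower bound, let $t_r\le K+1$ and present $N$ items of each of the sizes $1/t_r+\varepsilon,\ldots,1/t_1+\varepsilon$, in this order. For small $\varepsilon$ they fit into $N$ bins. The small sizes lie in different classes, the large items come last, and a bin that rejects an item rejects all later ones. So $\HM_K$ never mixes sizes, and uses at least $N\sum_{i\le r}1/(t_i-1)$ bins.
\end{proof}

For \RHM{} we use two weight functions $w_1$ and $w_2$. Under both, an item $x\le1/20$ weighs $20x/19$, and an item in $(\frac1{j+1},\frac1j]$ with $3\le j\le19$ weighs $1/j$. The other weights are:
\[
\begin{array}{c|cccc}
 & a & b & c & \text{above }59/96\\ \hline
w_1 & 3/7 & 1/2 & 1 & 1\\
w_2 & 4/7 & 4/7 & 0 & 1
\end{array}
\]

\begin{lemma}\label{lem:pay}
For every $\sigma$, the total weight under $w_1$ or under $w_2$ is at least $\RHM(\sigma)-20$.
\end{lemma}

\begin{proof}
Under either function, a bin with an item above $59/96$ weighs at least $1$, and so does every \NF{} bin except the at most $19$ current ones. It remains to pay for the coloured bins and the waiting $c$-items, with a loss of at most $1$. At most one red bin holds a lone item, so the coloured bins contain at least $2R+B-1$ items of types $a$ and $b$.

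Suppose that at the end no blue bin holds a lone $a$-item. Use $w_1$. The $c$-items pay for their own bins, which include all blue bins. The rules maintain $R\le3B$, so the $a$- and $b$-items in coloured bins weigh at least $\frac37(2R+B-1)\ge R-1$.

Otherwise use $w_2$, and consider the last $a$-item that opened a blue bin. When it arrived, no $c$-item was waiting and $R\ge3B$. From then on, a blue bin with a lone $a$-item is always available, so no $c$-item waits and no further bin becomes blue. At the end, therefore, no $c$-item is waiting and $R\ge3(B-1)$. The coloured bins weigh at least $\frac47(2R+B-1)\ge R+B-1$.
\end{proof}

\begin{theorem}\label{thm:rhm}
For every $\sigma$, we have $\RHM(\sigma)\le\frac{373}{228}\OPT(\sigma)+20$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pay}, it suffices to show that a feasible bin weighs at most $373/228=1.6359\ldots$ under either function. For $3\le j\le19$, an item $x\le1/j$ weighs at most $(1+1/j)x$.

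An $a$- or $b$-item $x$ weighs at most $\frac47\le\frac43x+\frac8{63}$, and a bin holds at most two of them. So a bin with no item of weight $1$ weighs at most $\frac43+\frac{16}{63}<1.59$.

An item of weight $1$ leaves less than $1/2$ of the bin free. Under $w_2$ it leaves less than $37/96$, which excludes a $b$-item. The table covers all possibilities for the other items. In each row, the items not named have total size below $s$, and each is at most $1/j$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}[b]{l|c|c|l}
\text{other items include} & s & j & \text{bound on the weight}\\ \hline
\text{an $a$-item, under }w_1 & 1/6 & 6 & 1+\frac37+\frac76\cdot\frac16<1.624\\
\text{a $b$-item, under }w_1 & 11/96 & 8 & 1+\frac12+\frac98\cdot\frac{11}{96}<1.629\\
\text{an $a$-item, under }w_2 & 5/96 & 19 & 1+\frac47+\frac{20}{19}\cdot\frac5{96}<1.627\\
\text{one in }(\frac14,\frac13]\text{, one in }(\frac15,\frac14] & 1/20 & 19 & 1+\frac13+\frac14+\frac{20}{19}\cdot\frac1{20}=\frac{373}{228}\\
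\text{one in }(\frac14,\frac13]\text{, none in }(\frac15,\frac14] & 1/4 & 5 & 1+\frac13+\frac65\cdot\frac14<1.634\\
\text{none above }\frac14 & 1/2 & 4 & 1+\frac54\cdot\frac12=1.625
\end{array}\qedhere
\]
\end{proof}

\subsection{Average-Case Analysis}

A \emph{match} $(y,x)$ consists of a large item $y$ and a later small item $x$ of the same class with $x+y\le1$. The next lemma treats both algorithms at once. It uses only two properties: a small item with a companion never opens a bin, and a waiting item is joined only by an item whose largest companion it is.

\begin{lemma}\label{lem:exchange}
If a sequence of $n$ items contains $\nu$ disjoint matches, then \HM{} and \RHM{} each open at most $n-\nu$ bins.
\end{lemma}

\begin{proof}
Starting from the given matches, we maintain a set $M$ of disjoint matches in which each small item is yet to arrive, and each large item is waiting or yet to arrive. We show that $|M|$ is unchanged when an item opens a bin, and drops by at most one otherwise. Since $M$ ends empty, at least $\nu$ items open no bin.

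Suppose the arriving item $x$ opens a bin. If $x$ is large, it is now waiting. If $x$ is small, it has no companion, so it belongs to no match of $M$. In both cases we keep $M$.

Suppose $x$ opens no bin. Discard the match containing $x$, if any, and the match containing the waiting item that $x$ joins, if any. Two matches are lost only if $x$ joins some $y$ while $M$ contains distinct matches $(y',x)$ and $(y,x')$. Then $y'$ is a companion of $x$, so $y'\le y$. Hence $(y',x')$ is a match, and we add it to $M$.
\end{proof}

We quote the up-right matching theorem \cite{Shor86,LS89}. Take $m$ independent uniform points in the unit square, labelled $\oplus$ or $\ominus$ by independent fair coins. A $\oplus$ point may be matched to a $\ominus$ point below it and to its left. If $U_m$ is the number of points left over by a maximum matching, then $\E[U_m]=\Theta(\sqrt m\log^{3/4}m)$.

The translation to items is standard \cite{KLM84}. Let $I$ be an interval of small sizes within one class, and condition on the number $m$ of items in $I\cup(1-I)$. Plot a small item $x$ as $\ominus$ with abscissa $x$, and a large item $y$ as $\oplus$ with abscissa $1-y$. As heights use $m$ independent uniform numbers, sorted so that earlier items are higher. After rescaling, this is the random instance above, and its admissible pairs are exactly the matches. So the maximum number $\nu_I$ of disjoint matches among these items satisfies
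\begin{equation}\label{eq:upright}
\E[\nu_I\mid m]=m/2-\E[U_m\mid m]/2.
\end{equation}

\begin{theorem}\label{thm:avg}
On $n$ independent uniform items, $\HM_K$ (for fixed $K$) and \RHM{} have expected waste $\Theta(\rate)$, and hence average ratio $1$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:upright} over the classes. Their number is constant and each has at most $n$ items, so the expected maximum number of disjoint matches is $n/2-O(\rate)$. By Lemma~\ref{lem:exchange}, the expected cost is at most $n/2+O(\rate)$.

For the lower bound, take $I=b$, so that $1-I=c$ up to endpoints. In both algorithms, a large item never enters a bin that holds a $b$-item. So a $b$-item shares a bin with a large item only if the two form a match in $I\cup(1-I)$, and that bin holds no other $b$-item. If there are $n_b$ items of type $b$, then at least $n_b-\nu_I$ of them lie in bins with no large item, at most two to a bin. With $\ell$ large items, the cost is thus at least $\ell+(n_b-\nu_I)/2$. Since $\E[\ell]=n/2$ and $\E[n_b\mid m]=m/2$, equation \eqref{eq:upright} shows that the expected waste is at least $\E[U_m]/4$. Here $m$ is binomial with mean $11n/48$, so $m\ge n/5$ with probability $1-o(1)$. Hence $\E[U_m]=\Omega(\rate)$.
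\end{proof}

\section{Discussion}

Kamali and L\'opez-Ortiz left open whether their average-case guarantee can be combined with the competitive ratio of Harmonic++. Theorems~\ref{thm:gworst} and~\ref{thm:gavg} show that it can be combined with the ratio of every deterministic online algorithm, since no such ratio is below $1.54$. Future improvements in the worst case will therefore carry over automatically.

The original algorithms retain some advantages. The additive term in Theorem~\ref{thm:rhm} is a constant, whereas the guard contributes a term of order $\sqrt{\OPT}$. We have also made no attempt to reduce the constant in Theorem~\ref{thm:gavg}, and we claim nothing about short inputs or the other distributions tested experimentally in \cite{KL14}. Finally, \cite{KL14} also states that $\HM_K$ and $\HA_{K+1}$ have exactly the same ratio for each fixed $K$. We prove the inequality and the common limit, which are what the main result needs, and do not claim this equality.

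\end{document}
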